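\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Stop}{Stop}
\DeclareMathOperator{\Next}{Next}

\begin{document}

\title{The local $Tb$ theorem as a perturbation of the $T1$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local $Tb$ theorem of Auscher and Routin, for all
exponents $1<p,q<\infty$ and on any space of homogeneous type. We cut the dyadic
cubes into trees on which the averages of the test functions are almost
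constant. On each tree, the result follows from the $T1$ theorem by absorbing a
small error. No expansion in adapted Haar functions is needed, and the weak
boundedness hypotheses of the original statement are not used.
\end{abstract}

\subjclass[2010]{42B20}
\keywords{Local $Tb$ theorem, $T1$ theorem, space of homogeneous type, stopping time}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the local $Tb$ theorem of P.~Auscher and
E.~Routin \cite[Theorem 3.1]{AR}. It concerns a singular integral operator $T$
on a space of homogeneous type. Each dyadic cube $Q$ is assumed to carry two
functions of mean $1$, $b^1_Q\in L^p$ and $b^2_Q\in L^q$, such that
$Tb^1_Q\in L^{q'}$ and $T^*b^2_Q\in L^{p'}$ near $Q$, with scale invariant
bounds. Under two further conditions of weak boundedness type, the conclusion is
that $T$ is bounded on $L^2$. We prove this for all $1<p,q<\infty$, on the same
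spaces, and without the two further conditions.

We start from an easy case. If both test functions are uniformly within $\eps$
of $1$, write $T1=Tb+T(1-b)$, and likewise for $T^*$. The $T1$ theorem gives
$\|T\|\le C+C\eps\|T\|$, and the last term can be absorbed when $\eps$ is small.
Our observation is that the general case reduces to this one. By orthogonality,
the dyadic averages of a test function cannot move by $\eps$ very often. The
cubes therefore split into trees on each of which, after normalization, these
averages stay within $\eps$ of $1$, and the tops of the trees satisfy a packing
condition. The easy argument bounds the part of $T$ that lives on one tree.
These bounds are added up in $L^1$ by the triangle inequality.

The first local $Tb$ theorem is due to M.~Christ \cite{Christ}, who worked with
bounded test functions; it followed the $T1$ and $Tb$ theorems of \cite{DJ} and
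\cite{DJS}. Conditions in $L^p$ were introduced by Auscher, Hofmann, Muscalu,
Tao and Thiele \cite{AHMTT} for dyadic model operators, and S.~Hofmann
\cite{Hof2} asked whether all exponents are admissible for standard kernels.
After his work \cite{Hof1}, the range $1/p+1/q\le1$ was settled by Auscher and
Yang \cite{AY}; see also Lacey and V\"ah\"akangas \cite{LV}. The proof in
\cite{AR} expands $T$ in Haar functions adapted to the test functions and
estimates the resulting matrices. Hyt\"onen and Nazarov \cite{HN} then removed
the weak boundedness conditions, in $\mathbb R^n$ and with an extension to
doubling metric spaces. They replace $T$ by a suppressed operator, construct
bounded test functions for it, and prove an auxiliary $Tb$ theorem for such
functions, which they apply twice. Non-doubling measures are treated in
\cite{MMT} and, recently, in \cite{MMP}. Thus we claim novelty only for the
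proof. It uses no adapted martingale differences, no matrix or paraproduct
estimates, no random grids and no auxiliary $Tb$ theorem. Besides Christ's cubes
and the maximal theorem, it quotes only the $T1$ theorem, on which \cite{AR},
\cite{LV} and \cite{HN} rely as well.

Several ingredients are borrowed. Lemma \ref{cotlar} is a form of the Cotlar
inequality of \cite{HN}; related computations are in \cite{Hof1} and
\cite[Section 8.2]{AR}. The first stopping time in Lemma \ref{stopping} comes
from \cite{Christ} and \cite{AHMTT}, and the second is the classical corona
decomposition of a bounded martingale. Passing from small to large constants by
stopping times goes back to G.~David's work on the Cauchy integral \cite{David}.
Cutting an operator along a corona decomposition is a method of Semmes
\cite{Semmes} and David and Semmes \cite{DS}. The Lipschitz cutoff in Lemma
\ref{smoothing} is a simple relative of the suppressed kernels of Nazarov, Treil
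and Volberg \cite{NTV}. Absorption of a constant known to be finite occurs in
\cite{AHMTT}, \cite{AR} and \cite{HN}, and is combined with a perturbation of
the test functions in \cite{LV}. What we have not seen elsewhere is the
reduction of $Tb$ to $T1$ tree by tree, that is, Proposition \ref{tree} and its
use.

Section 2 contains the notation, the kernel estimates and the $T1$ theorem. The
result is stated in Section 3 and proved in Sections 4 and 5. Section 6, which
the proof does not need, treats two variants of the hypotheses. Appendix A
recalls how the local form of the $T1$ theorem follows from the usual one.

\section{Notations and preliminaries}

Let $(X,\rho)$ be a metric space with a Borel measure $\mu$ such that
\[ 0<\mu(B(x,2r))\le C_D\,\mu(B(x,r))<\infty\qquad(x\in X,\ r>0). \]
Atoms are allowed, and $\mu(X)$ may be finite. We write
$[f]_E=\mu(E)^{-1}\int_Ef\,d\mu$, $\langle f,g\rangle=\int fg\,d\mu$ and
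$\lambda(x,y)=\mu(B(x,\rho(x,y)))$. By doubling, $\lambda(x,y)$ and
$\lambda(y,x)$ are comparable. The uncentered Hardy--Littlewood maximal operator
$M$ is of weak type $(1,1)$.

Constants denoted by $C$ or implied by $\lesssim$ may depend on the space and
its system of cubes, on the exponents, and on the constants $C_K$, $\alpha$,
$C_A$ introduced below. They depend on nothing else.

\subsection{Dyadic cubes}
We use the cubes of \cite{Christ}.

\begin{lem}[Christ]\label{cubes}
There are constants $0<\delta<1$ and $a_0,\eta,C_1,C_2>0$ and, for each
$j\in\mathbb Z$, a family of disjoint open sets covering almost all of $X$,
called the cubes of generation $j$, with the following properties. Let $Q$ be of
generation $j$, and put $l(Q)=\delta^j$ and $d_Q(x)=\rho(x,X\setminus Q)$. Then
\begin{enumerate}
\item $Q$ lies in exactly one cube of generation $j-1$, its parent;
\item $\diam Q\le C_1l(Q)$, and $Q$ contains a ball of radius $a_0l(Q)$;
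\item $\mu(\{x\in Q: d_Q(x)\le t\,l(Q)\})\le C_2t^\eta\mu(Q)$ for all $t>0$.
\end{enumerate}
\end{lem}

A cube always comes with its generation. Between cubes, $R\subset Q$ means that
$R$ is $Q$ or a descendant of $Q$, and we then call $R$ a subcube of $Q$. If two
cubes meet, one is a subcube of the other. The finite set of children of $Q$ is
denoted by $\widetilde Q$. A cube and its parent have comparable measures.
Partitions are understood up to null sets.

A neighbor of $Q$ is a cube $Q'$ of the same generation with $\rho(Q,Q')<l(Q)$,
and $\widehat Q$ is the union of the neighbors of $Q$, including $Q$ itself.
Almost every $x\notin\widehat Q$ satisfies $\rho(x,Q)\ge l(Q)$. By doubling,
$\mu(\widehat Q)\lesssim\mu(Q)$ and
\begin{equation}\label{means}
[|f|]_{Q'}\lesssim Mf(z)\qquad\text{for $z\in Q$ and $Q'$ a neighbor of $Q$.}
\end{equation}
We fix $\kappa=(4C_1+2)/\delta$, so that $\widehat Q$ and the parent of $Q$ both
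have diameter at most $\kappa\,l(Q)$.

\subsection{Singular integral operators}
A kernel $K$ is standard, with constants $C_K$ and $0<\alpha\le1$, if for
$x\ne y$ and $\rho(x,x')\le\rho(x,y)/2$,
\begin{gather}
|K(x,y)|\le \frac{C_K}{\lambda(x,y)},\label{size}\\
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le
\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)^\alpha\frac{C_K}{\lambda(x,y)}.\label{reg}
\end{gather}
By a \emph{singular integral operator with locally bounded kernel} we mean, as
in \cite[Section 6]{AR}, an operator $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ whose
kernel is standard and is bounded on bounded subsets of $X\times X$, diagonal
included. It acts on integrable functions with bounded support. The operator
$T^*$ has kernel $K(y,x)$. The local bound on $K$ is used only qualitatively.

For a cube $Q$ and $x\in Q$, set
\[ h_Q(x)=\int_{d_Q(x)\le\rho(x,y)\le\kappa l(Q)}
\big(|K(x,y)|+|K(y,x)|\big)\,d\mu(y). \]
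The following routine estimates apply to $T^*$ as well as to $T$.

\begin{lem}\label{kernel}
Let $Q$ be a cube and $1<s<\infty$. Then
\begin{equation}\label{log}
[h_Q]_Q\le[h_Q^s]_Q^{1/s}\lesssim1.
\end{equation}
For $y,z\in Q$ and any locally integrable $f$,
\begin{equation}\label{far}
\int_{X\setminus\widehat Q}\big(|K(y,x)-K(z,x)|+|K(x,y)-K(x,z)|\big)
|f(x)|\,d\mu(x)\lesssim Mf(z).
\end{equation}
If $f\in L^s$ vanishes outside $Q$, then
\begin{align}
\int_{\widehat Q\setminus Q}|Tf|\,d\mu&\lesssim[|f|^s]_Q^{1/s}\mu(Q),\label{near}\\
\int_{X\setminus Q}|Tf|\,d\mu&\lesssim[|f|^s]_Q^{1/s}\mu(Q)
\qquad\text{provided }[f]_Q=0.\label{atom}
\end{align}
\end{lem}

\begin{proof}
By \eqref{size}, each annulus $r\le\rho(x,y)<2r$ contributes at most $C$ to
$h_Q(x)$. Hence $h_Q\lesssim1+\log^+(l(Q)/d_Q)$. By Lemma \ref{cubes}(3), this
logarithm exceeds $t$ on a part of $Q$ of measure at most $C_2e^{-\eta t}\mu(Q)$.
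This gives \eqref{log}.

If $\rho(x,Q)\ge l(Q)$, the sum of differences in \eqref{far} is at most
$C(l(Q)/\rho(z,x))^\alpha/\lambda(z,x)$. This follows from \eqref{reg} when
$\rho(y,z)\le\rho(z,x)/2$. Otherwise $\rho(y,x)$ and $\rho(z,x)$ are both
comparable to $l(Q)$, and it follows from \eqref{size}. Summing over dyadic
annuli around $z$ gives \eqref{far}.

The left side of \eqref{near} is at most $\int_Q|f|h_Q\,d\mu$, so \eqref{near}
follows from H\"older's inequality and \eqref{log}. If $[f]_Q=0$ and $z\in Q$,
then $Tf(x)=\int(K(x,y)-K(x,z))f(y)\,d\mu(y)$. Thus \eqref{far}, applied to the
constant function $1$, gives
$\int_{X\setminus\widehat Q}|Tf|\,d\mu\lesssim\|f\|_1$. This proves \eqref{atom}.
\end{proof}

For any integral operator $U$ with locally bounded kernel, standard or not, put
\[ \sigma_U(Q)=\int_Q\big(|U1_Q|+|U^*1_Q|\big)\,d\mu,\qquad
\tau(U)=\sup_Q\frac{\sigma_U(Q)}{\mu(Q)}, \]
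the supremum being over all cubes. We use the $T1$ theorem in its well-known
local form, which is also the starting point of \cite[Section 6]{AR}. See
Appendix A.

\begin{thm}[$T1$ theorem]\label{T1}
Let $U$ be a singular integral operator with locally bounded kernel and
constants $C_K,\alpha$. Then $\|U\|_{L^2\to L^2}\le C\,(C_K+\tau(U))$, where $C$
depends only on the space and on $\alpha$.
\end{thm}

\section{Main result and comments}

\begin{thm}\label{main}
Let $1<p,q<\infty$, with dual exponents $p',q'$, and let $T$ be a singular
integral operator with locally bounded kernel. Suppose that there is a constant
$C_A$ and, for every cube $Q$, a pair of functions $b^1_Q,b^2_Q$ vanishing
outside $Q$, such that
\begin{gather}
[b^1_Q]_Q=[b^2_Q]_Q=1,\label{H1}\\
\int_Q\big(|b^1_Q|^p+|b^2_Q|^q\big)\,d\mu\le C_A\,\mu(Q),\label{H2}\\
\int_{\widehat Q}\big(|Tb^1_Q|^{q'}+|T^*b^2_Q|^{p'}\big)\,d\mu\le C_A\,\mu(Q).\label{H3}
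\end{gather}
Then $T$ extends to a bounded operator on $L^2(X)$, and
$\|T\|_{L^2\to L^2}\lesssim1$. In particular, the estimate does not involve the
local bound on $K$.
\end{thm}

We make three comments.
\begin{enumerate}
\item A $(p,q)$ dyadic pseudo-accretive system adapted to $T$, in the sense of
\cite[Definition 3.2]{AR}, is a system satisfying \eqref{H1}--\eqref{H3} and two
weak boundedness conditions. So Theorem \ref{main} contains
\cite[Theorem 3.1]{AR}.
\item The hypotheses are invariant under the exchange of $(T,b^1,p)$ and
$(T^*,b^2,q)$. We write $(T_1,p_1)=(T,p)$ and $(T_2,p_2)=(T^*,q)$, and we prove
symmetric statements only for $i=1$.
\item As in \cite{AR} and \cite{HN}, the integral in \eqref{H3} extends beyond
$Q$. This is used only in Lemma \ref{cotlar}. We do not address whether $Q$
would suffice when $1/p+1/q>1$; see \cite{MMT} and \cite{MMP} for partial
results.
\end{enumerate}

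\section{Preliminaries to the proof of Theorem \ref{main}}

The hypotheses of Theorem \ref{main} are in force in Sections 4 and 5.

\subsection{A Cotlar type estimate}

\begin{lem}\label{cotlar}
Let $b\in L^p$ have bounded support, let $R$ be a cube and let $z\in R$. Then
\[ [|T(b1_{X\setminus R})|]_R\lesssim
N:=M(|b|^p)(z)^{1/p}+[|Tb|^{q'}]_R^{1/q'}. \]
\end{lem}

\begin{proof}
If $R'\ne R$ is a neighbor of $R$, then $R$ lies in $\widehat{R'}\setminus R'$.
So \eqref{near} and \eqref{means} give
$\int_R|T(b1_{R'})|\,d\mu\lesssim M(|b|^p)(z)^{1/p}\mu(R')$. The sum over $R'$
is $\lesssim N\mu(R)$.

It remains to bound $w=T(b1_{X\setminus\widehat R})$ on $R$. By \eqref{far},
$|w-w(z)|\lesssim Mb(z)\le N$ on $R$. To estimate the constant $w(z)$, we test
against $b^2_R$. By \eqref{H1},
\[ \mu(R)\,w(z)=\langle w(z)-w,b^2_R\rangle+\langle Tb,b^2_R\rangle
-\langle b1_{\widehat R},T^*b^2_R\rangle. \]
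The first two terms are $O(N\mu(R))$ by H\"older's inequality and \eqref{H2}. So
is the third, by H\"older's inequality, \eqref{means} and \eqref{H3}. Hence
$|w|\lesssim N$ on $R$.
\end{proof}

\subsection{A stopping time decomposition}

\begin{definition}
A function $\beta\in L^{p_i}$ with bounded support is \emph{$(\eps,L)$-flat for
$T_i$ on a cube $R$} if
\[ |[\beta]_R-1|\le\eps,\qquad[|\beta|^{p_i}]_R\le L,\qquad
[|T_i(\beta1_{X\setminus R})|]_R\le L. \]
\end{definition}

The function $b^i_R$ is trivially flat on $R$. The point of the next lemma is
that, going down from cube to cube, one rarely has to change the function.

Fix a cube $Q_0$ and an integer $n\ge1$. Let $\D_k$ be the set of subcubes of
$Q_0$ lying $k$ generations below it, and let $\D=\D_0\cup\dots\cup\D_n$. This
is a finite set.

\begin{lem}\label{stopping}
There is $L\lesssim1$ with the following property. For $0<\eps\le1$ and $i=1,2$,
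there are a family $\F^i\subset\D$ containing $Q_0$ and functions $\beta^i_R$,
$R\in\D$, such that
\begin{enumerate}
\item $\beta^i_R$ is $(\eps,L)$-flat for $T_i$ on $R$;
\item if $R\notin\F^i$, then $\beta^i_R$ is also the function attached to the
parent of $R$;
\item $\sum_{F\in\F^i}\mu(F)\lesssim\eps^{-2}\mu(Q_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i=1$. All cubes in this proof belong to $\D$. In the first two steps we fix
a cube $G$ and write $b=b^1_G$.

\smallskip
\emph{Step 1: keeping $b$ nondegenerate.} Let $E$ be what is left of $G$ after
removing the maximal subcubes $R$ with $|[b]_R|<1/2$. By \eqref{H1} and
\eqref{H2},
\[ \mu(G)=\Big|\int_Gb\,d\mu\Big|\le\tfrac12\mu(G)+(C_A\mu(G))^{1/p}\mu(E)^{1/p'}. \]
So $\mu(E)\ge2\theta\mu(G)$, where $\theta>0$ depends only on $p$ and $C_A$. By
\eqref{H2}, \eqref{H3} and the weak type of $M$, there is $\Lambda\lesssim1$
such that the set
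\[ Z=\big\{M\big(|b|^p+1_G|Tb|^{q'}\big)>\Lambda\big\} \]
has measure at most $\theta\mu(G)$. Let $\Stop(G)$ consist of the maximal
subcubes $R$ of $G$ that satisfy $|[b]_R|<1/2$ or lie in $Z$. They do not meet
$E\setminus Z$, so
\begin{equation}\label{sparse}
\sum_{R\in\Stop(G)}\mu(R)\le(1-\theta)\mu(G).
\end{equation}
Let $\Omega(G)$ consist of the subcubes of $G$ that are not subcubes of a member
of $\Stop(G)$. By \eqref{sparse}, $G\in\Omega(G)$. Each $R\in\Omega(G)$ contains
a point $z\notin Z$. Using \eqref{means} and Lemma \ref{cotlar} at that point,
we get
\begin{equation}\label{good}
|[b]_R|\ge\tfrac12,\qquad[|b|^p]_R\lesssim1,\qquad
[|T(b1_{X\setminus R})|]_R\lesssim1\qquad(R\in\Omega(G)).
\end{equation}

\emph{Step 2: keeping the averages almost constant.} For $F\in\Omega(G)$, let
$\Next(F)$ consist of the maximal cubes $F'\in\Omega(G)$ with $F'\subset F$ and
$|[b]_{F'}-[b]_F|>\eps/2$. Let $\F(G)$ be the smallest family that contains $G$
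and that contains $\Next(F)$ whenever it contains $F$. For $R\in\Omega(G)$, let
$F$ be the smallest member of $\F(G)$ with $R\subset F$, and set
\[ \beta^1_R=b/[b]_F. \]
By minimality of $F$, we have $|[b]_R-[b]_F|\le\eps/2$. Together with
\eqref{good}, this gives (1). Moreover, a cube of $\Omega(G)\setminus\F(G)$ has
the same $F$ as its parent, hence the same function.

We now estimate the size of $\F(G)$. The cubes of $\Stop(G)$ and of
$\Omega(G)\cap\D_n$ form a partition of $G$. Let $g$ be equal to $[b]_R$ on each
cube $R$ of this partition. Either $R$ or its parent is in $\Omega(G)$, so
$|g|\lesssim1$ by \eqref{good}. Also, $g$ and $b$ have the same mean on every
cube of $\Omega(G)$. Put $v(F)=\int_F|g-[g]_F|^2\,d\mu$. By Pythagoras' theorem,
\[ v(F)\ge\sum_{F'\in\Next(F)}\int_{F'}|g-[g]_F|^2\,d\mu
\ge\sum_{F'\in\Next(F)}\Big(v(F')+\frac{\eps^2}4\mu(F')\Big). \]
Sum over $F\in\F(G)$ and cancel the terms $v(F')$. Since $v(G)\lesssim\mu(G)$,
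we obtain
\begin{equation}\label{energy}
\sum_{F\in\F(G)}\mu(F)\le\mu(G)+4\eps^{-2}v(G)\lesssim\eps^{-2}\mu(G).
\end{equation}

\emph{Step 3: iteration.} Apply this construction to $G=Q_0$, then to each
$G\in\Stop(Q_0)$, and so on. The families $\Omega(G)$ so obtained partition
$\D$, and $\sum_G\mu(G)\le\mu(Q_0)/\theta$ by \eqref{sparse}. Let $\F^1$ be the
union of the families $\F(G)$. Then (1) and (2) hold by Step 2, and (3) follows
from \eqref{energy}.
\end{proof}

\section{Perturbation argument and end of the proof}

Write $\sigma=\sigma_T$. By Theorem \ref{T1}, it is enough to show that
$\sigma(Q_0)\lesssim\mu(Q_0)$ for every cube $Q_0$.

\subsection{The operator attached to a tree}
Let $S$ be a cube and let $\cP$ be a finite partition of $S$ into subcubes. The
associated tree and operator are
\begin{gather*}
\cT=\{Q:\ P\subset Q\subset S\text{ for some }P\in\cP\},\\
Vf=1_ST(1_Sf)-\sum_{P\in\cP}1_PT(1_Pf).
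\end{gather*}
The kernel of $V$ is $\chi K$, where
$\chi=1_{S\times S}-\sum_{P\in\cP}1_{P\times P}$. It need not be standard, but
it is close enough to a standard kernel for the $T1$ theorem to be of use.

\begin{lem}\label{smoothing}
There is $C_0\ge1$, depending only on the space, $C_K$ and $\alpha$, such that
for every cube $Q$ and every bounded $f$ vanishing outside $Q$,
\[ \int_Q\big(|Vf|+|V^*f|\big)\,d\mu\le C_0\,(1+\tau(V))\,\|f\|_\infty\,\mu(Q). \]
\end{lem}

\begin{proof}
For a cube $R$, let $m_R(x,y)=\min\{\rho(x,y),d_R(x),d_R(y)\}$. This function is
symmetric, is $1$-Lipschitz in each variable, and vanishes off $R\times R$. The
cubes of $\cP$ are disjoint, so $\sum_Pm_P=\max_Pm_P\le m_S$. Hence
$m=m_S-\sum_Pm_P$ is $2$-Lipschitz in each variable, and $0\le m\le\rho$.

Put $\omega=m/\rho$ off the diagonal and $\omega=\chi$ on it. Then $\omega$ is
symmetric, $0\le\omega\le1$, and for $x,x'\ne y$,
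\[ |\omega(x,y)-\omega(x',y)|
\le\frac{|m(x,y)-m(x',y)|+|\rho(x,y)-\rho(x',y)|}{\rho(x,y)}
\le3\,\frac{\rho(x,x')}{\rho(x,y)}. \]
So $\omega K$ is a locally bounded standard kernel, with exponent $\alpha$ and
constant at most $CC_K$. Let $U$ be the corresponding operator.

We compare $U$ with $V$. Off the diagonal, $1_{R\times R}-m_R/\rho$ takes values
in $[0,1]$ and vanishes outside
\[ \Gamma_R=\{(x,y)\in R\times R:\ \rho(x,y)>\min(d_R(x),d_R(y))\}. \]
Thus $|\chi-\omega|\le1_{\Gamma_S}+\sum_P1_{\Gamma_P}$. By \eqref{log},
\[ \iint_{\Gamma_R}|K|\,d\mu\,d\mu\le\int_Rh_R\,d\mu\lesssim\mu(R). \]
If $R$ meets $Q$, then $R\cap Q$ is a cube and $d_{R\cap Q}\le d_R$, so that
$\Gamma_R\cap(Q\times Q)\subset\Gamma_{R\cap Q}$. Therefore, for every cube $Q$,
\begin{equation}\label{error}
\iint_{Q\times Q}|\chi-\omega|\,|K|\,d\mu\,d\mu
\lesssim\mu(S\cap Q)+\sum_{P\in\cP}\mu(P\cap Q)\le2\mu(Q).
\end{equation}
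It follows that $\tau(U)\le\tau(V)+C$, and Theorem \ref{T1} gives
$\|U\|_{L^2\to L^2}\lesssim1+\tau(V)$. By the Cauchy--Schwarz inequality,
\[ \int_Q\big(|Uf|+|U^*f|\big)\,d\mu\lesssim(1+\tau(V))\|f\|_\infty\,\mu(Q). \]
By \eqref{error} again, we may replace $U$ by $V$ on the left.
\end{proof}

\subsection{Absorption on a flat tree}
From now on $\eps=1/(4C_0)$, the constant $L$ is that of Lemma \ref{stopping},
and ``flat'' means $(\eps,L)$-flat. The next proposition is the heart of the
proof.

\begin{prop}\label{tree}
Suppose that, for $i=1,2$, a single function $\beta^i$ is flat for $T_i$ on all
the cubes of $\cT$. Then $\tau(V)\lesssim1$, and
\begin{equation}\label{treestep}
\sigma(S)\le C\mu(S)+\sum_{P\in\cP}\sigma(P).
\end{equation}
\end{prop}

\begin{proof}
We have $\sigma_V(Q)=0$ if $Q$ is disjoint from $S$ or is a subcube of some
$P\in\cP$. We have $\sigma_V(Q)=\sigma_V(S)$ if $S\subset Q$. All other cubes
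belong to $\cT$. So the supremum defining $\tau(V)$ may be taken over the finite
set $\cT$. In particular, $\tau(V)<\infty$.

Let $Q\in\cT$ and $\beta=\beta^1$. The cubes $P\in\cP$ with $P\subset Q$
partition $Q$. Summing over these cubes, write
\[ 1_Q=\beta1_Q-\sum_Pf_P+e,\qquad f_P=(\beta-[\beta]_P)1_P,\qquad
e=\sum_P(1-[\beta]_P)1_P. \]
We apply $V$ and use one flatness condition for each of the three terms. On each
$P$,
\[ V(\beta1_Q)=T(\beta1_{Q\setminus P})
=T(\beta1_{X\setminus P})-T(\beta1_{X\setminus Q}), \]
so $\int_Q|V(\beta1_Q)|\,d\mu\le2L\mu(Q)$. Next, $Vf_P=1_{S\setminus P}Tf_P$,
where $f_P$ has mean zero and $[|f_P|^p]_P\lesssim1$. By \eqref{atom},
\[ \sum_P\|Vf_P\|_1\lesssim\sum_P\mu(P)=\mu(Q). \]
Finally, $\|e\|_\infty\le\eps$, so Lemma \ref{smoothing} gives
$\int_Q|Ve|\,d\mu\le\frac14(1+\tau(V))\mu(Q)$. Altogether,
\[ [|V1_Q|]_Q\le C+\tfrac14\tau(V). \]
The same bound holds for $V^*$, using $\beta^2$. Adding the two and taking the
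supremum over $Q\in\cT$, we get $\tau(V)\le2C+\frac12\tau(V)$. Hence
$\tau(V)\lesssim1$.

On $S$ we have $T1_S=V1_S+\sum_{P\in\cP}1_PT1_P$, and likewise for $T^*$. This
gives \eqref{treestep}.
\end{proof}

\subsection{Summing over the trees}
To pass from one tree to the next we must go down one generation, and this needs
no flatness. Indeed, if $P'$ is a child of a cube $P$, then
$|T1_{P\setminus P'}|+|T^*1_{P\setminus P'}|\le h_{P'}$ on $P'$. By \eqref{log},
\begin{equation}\label{onestep}
\sigma(P)\le C\mu(P)+\sum_{P'\in\widetilde P}\sigma(P').
\end{equation}

Fix $Q_0$ and $n\ge1$, and apply Lemma \ref{stopping}. Let $\cB$ consist of the
cubes of $\D_{n-1}$ and of the parents of the cubes of
$(\F^1\cup\F^2)\setminus\{Q_0\}$. Since $\eps$ is now fixed, Lemma
\ref{stopping}(3) gives
\begin{equation}\label{packing}
\sum_{P\in\cB}\mu(P)\lesssim\mu(Q_0).
\end{equation}

Let $S\in\D\setminus\D_n$, and let $\cP$ consist of the maximal subcubes of $S$
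that belong to $\cB$; possibly $\cP=\{S\}$. This is a partition of $S$, because
$\D_{n-1}\subset\cB$. In the associated tree $\cT$, no cube other than $S$
belongs to $\F^1\cup\F^2$: the parent of such a cube would be a subcube of $S$
in $\cB$, strictly above a member of $\cP$. By Lemma \ref{stopping}(2),
$\beta^i_Q=\beta^i_S$ for all $Q\in\cT$. So Proposition \ref{tree} applies.
Combining \eqref{treestep}, \eqref{onestep} and $\mu(S)=\sum_{P\in\cP}\mu(P)$,
we find
\[ \sigma(S)\le\sum_{P\in\cP}\Big(C_3\,\mu(P)+\sum_{P'\in\widetilde P}\sigma(P')\Big) \]
with a fixed constant $C_3\lesssim1$. The cubes $P'$ belong to $\D$ and are of
later generation than $S$. By induction on the generation, upwards from $\D_n$,
\[ \sigma(S)\le C_3\sum_{P\in\cB,\ P\subset S}\mu(P)
+\sum_{Q\in\D_n,\ Q\subset S}\sigma(Q)\qquad(S\in\D). \]
Taking $S=Q_0$ and using \eqref{packing}, we obtain, with $C$ independent of $n$,
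\begin{equation}\label{almost}
\sigma(Q_0)\le C\mu(Q_0)+\sum_{Q\in\D_n}\sigma(Q).
\end{equation}

It remains to let $n\to\infty$, allowing for atoms. Let $x\in Q\in\D_n$. Since
$1-b^1_Q$ has mean zero on $Q$,
\[ T1_Q(x)-Tb^1_Q(x)=\int_{Q\setminus\{x\}}
\big(K(x,y)-K(x,x)\big)\big(1-b^1_Q(y)\big)\,d\mu(y). \]
By H\"older's inequality and \eqref{H2}, the modulus of this difference is at
most
\[ C\sup_{Q_0\times Q_0}|K|\ \mu(Q_0)^{1/p}\,
\mu\big(\{y\in Q_0:0<\rho(x,y)\le C_1\delta^nl(Q_0)\}\big)^{1/p'}. \]
This bound tends to $0$ as $n\to\infty$, pointwise and boundedly on $Q_0$. By
dominated convergence and \eqref{H3},
\[ \limsup_{n\to\infty}\sum_{Q\in\D_n}\int_Q|T1_Q|\,d\mu
=\limsup_{n\to\infty}\sum_{Q\in\D_n}\int_Q|Tb^1_Q|\,d\mu\lesssim\mu(Q_0). \]
The same holds for $T^*$. Thus \eqref{almost} yields
$\sigma(Q_0)\lesssim\mu(Q_0)$, and Theorem \ref{main} is proved. \qed

\section{Two variants}

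\subsection{The case $1/p+1/q\le1$}
It is shown in \cite{AR} that, in this range, one may integrate over $Q$ only in
\eqref{H3}. Since $q'\le p$ and $p'\le q$, this follows from Theorem \ref{main},
\eqref{H2} and the Hardy inequality of \cite[Section 2]{AR}:
\begin{equation}\label{hardy}
\|Tf\|_{L^s(\widehat Q\setminus Q)}\lesssim\|f\|_s
\qquad(1<s<\infty,\ f\text{ vanishing outside }Q).
\end{equation}
For completeness, here is a proof of \eqref{hardy}. Let $\mathcal C$ be the
family of cubes $R\subset Q$ with $\rho(R,X\setminus Q)\le\kappa l(R)$. If
$R_0\subset Q$, the members of $\mathcal C$ lying $k$ generations below $R_0$
are contained in $\{x\in R_0:d_{R_0}(x)\le(\kappa+C_1)\delta^kl(R_0)\}$. By
Lemma \ref{cubes}(3),
\[ \sum_{R\in\mathcal C,\ R\subset R_0}\mu(R)\lesssim\mu(R_0). \]
Let $g$ vanish outside $\widehat Q\setminus Q$. To almost every pair
$(x,y)\in(\widehat Q\setminus Q)\times Q$ we can attach the cube $R\ni y$ with
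$\delta\kappa l(R)<\rho(x,y)\le\kappa l(R)$, and this cube belongs to
$\mathcal C$. So \eqref{size} gives
\[ |\langle Tf,g\rangle|\lesssim\sum_{R\in\mathcal C}\mu(R)\inf_R(Mf\,Mg)
\lesssim\int Mf\,Mg\,d\mu\lesssim\|f\|_s\|g\|_{s'}. \]
For the second inequality, apply the packing estimate to the maximal subcubes of
$Q$ lying in $\{Mf\,Mg>t\}$, and integrate in $t>0$.

\subsection{Maximal truncations}
The same argument gives the main theorem of \cite{HN}. Let
$T_\#f(x)=\sup_{r>0}\big|\int_{\rho(x,y)>r}K(x,y)f(y)\,d\mu(y)\big|$. As $T_\#$
does not see the diagonal, we assume here that $K(x,x)=0$. This is no
restriction if $\mu$ has no atoms.

\begin{thm}
For such a kernel, Theorem \ref{main} remains true if \eqref{H3} is replaced by
the following condition: for each $\theta>0$ there is $\Lambda(\theta)<\infty$
such that
\[ \mu\big(\{x\in Q:(T_i)_\#b^i_Q(x)>\Lambda(\theta)\}\big)\le\theta\mu(Q) \]
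for all cubes $Q$ and $i=1,2$. The bound then also depends on the function
$\Lambda(\cdot)$.
\end{thm}

\begin{proof}
We used \eqref{H3} in three places. The first is the estimate of $w(z)$ in Lemma
\ref{cotlar}. Now $w(z)$ differs from the integral truncated at $r=\kappa l(R)$
by an integral over part of the annulus $l(R)\le\rho(z,y)\le\kappa l(R)$. Hence
$|w(z)|\le T_\#b(z)+CMb(z)$, and the lemma holds with
$N=M(|b|^p)(z)^{1/p}+T_\#b(z)$.

The second is the choice of $Z$ in Lemma \ref{stopping}. We now take
$Z=\{x\in G:M(|b|^p)(x)+T_\#b(x)>\Lambda\}$, with $\Lambda$ independent of $G$
and so large that $\mu(Z)\le\theta\mu(G)$.

The third is the last sum in \eqref{almost}. It is at most twice the integral of
$|K|$ over $\{(x,y)\in Q_0\times Q_0:0<\rho(x,y)\le C_1\delta^nl(Q_0)\}$, which
tends to $0$ as $n\to\infty$.
\end{proof}

\appendix

\section{The local form of the $T1$ theorem}

The $T1$ theorem of David and Journ\'e \cite{DJ} is proved in
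\cite[Section 12]{AH} on an arbitrary space of homogeneous type, with no
restriction on atoms or total mass. Fix a small exponent $\gamma\in(0,\alpha]$.
The theorem says that an operator $U$ with standard kernel is bounded on $L^2$
if $U1$ and $U^*1$ belong to $\mathrm{BMO}$ and $U$ is weakly bounded. Weak
boundedness means that $|\langle U\varphi,\psi\rangle|\le C\mu(B)$ whenever
$\varphi,\psi$ are supported in a ball $B$ of radius $r$, are bounded by $1$,
and have $\gamma$-H\"older seminorm at most $r^{-\gamma}$. The norm of $U$ is
controlled in terms of the constants in these conditions and those of the
kernel.

\begin{proof}[Proof of Theorem \ref{T1}]
By homogeneity we may assume $C_K+\tau(U)=1$. Let $K$ be the kernel of $U$ and
let $B=B(x_0,r)$. Consider the cubes $Q$ that meet $B$ and satisfy
$C_1l(Q)\le r<C_1l(Q)/\delta$. They are disjoint, cover almost all of $B$, and
lie in $2B$. Since $\diam(2B)\le\kappa l(Q)$, we have $|U1_{2B}|\le|U1_Q|+h_Q$
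on $Q$. By \eqref{log},
\begin{equation}\label{ball}
\int_B|U1_{2B}|\,d\mu\lesssim\mu(B).
\end{equation}
On $B$, the function $U1$ is by definition, up to an additive constant,
\[ U1_{2B}(x)+\int_{X\setminus2B}\big(K(x,y)-K(x_0,y)\big)\,d\mu(y). \]
The integral is bounded by \eqref{reg}. So \eqref{ball} gives
$\|U1\|_{\mathrm{BMO}}\lesssim1$, and the same holds for $U^*$. Finally, for
$\varphi$ as above and $x\in B$,
\[ |U\varphi(x)-\varphi(x)U1_{2B}(x)|
\le\int_{2B}|K(x,y)|\Big(\frac{\rho(x,y)}r\Big)^\gamma d\mu(y)\lesssim1. \]
With \eqref{ball}, this gives weak boundedness. Hence
$\|U\|_{L^2\to L^2}\lesssim1$.
\end{proof}

\end{document}
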